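# Spiral model, critical voids and the sharp asymptotics of the crossover length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Spiral Model (SM) is a two-dimensional kinetically constrained model that jams at the threshold $p_c$ of directed site percolation (DP). Below $p_c$, finite lattices remain jammed up to a crossover length $L_c$, for which Biroli and Toninelli predicted an essential singularity. We determine $\log L_c$ up to a factor $1+o(1)$, with no scaling hypothesis:
$$\log L_c(p)\sim\frac52\sum_{n\ge1}g_p(n)\qquad(p\nearrow p_c),$$
where $g_p(n)$ is the cost per unit width of forbidding directed paths with $n$ sites. The sum has the order of the ratio of the two correlation lengths of DP. We also prove that the relaxation time is at least $L_c^{2-o(1)}$.

## 1 Introduction

Kinetically constrained models describe glassy slowing down through local rules that forbid a move when its surroundings are too crowded [1]. Their ergodicity is decided by a percolation problem: does the equilibrium configuration contain particles that block one another forever? In the jamming percolation models of Toninelli, Biroli and Fisher [2], such sets appear at a nontrivial density. The simplest example is SM [3,4]. Its threshold is the DP threshold $p_c\simeq0.705$, as proved in [4] and again by Hartarsky [5].

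The glassy character of SM comes from its crossover length. Using the scaling hypothesis for DP, Biroli and Toninelli [3] argued that $\log L_c$ lies between two multiples of $\xi_\parallel/\xi_\perp$. The rigorous bounds [4, Theorem 3.5], stated for a box with filled boundary, are much further apart. The upper bound on the logarithm is $\xi_\parallel^{2+\varepsilon}$, and the lower bound of order $\xi_\parallel/\xi_\perp$ is conditional on a conjecture. Duminil-Copin, Tassion and Teixeira [6] later proved the anisotropy behind that conjecture for bond DP at criticality.

Here we prove the prediction of [3] unconditionally and replace it by an asymptotic equality with an explicit constant. For ordinary bootstrap percolation, the corresponding step from the order of magnitude [7] to a sharp threshold was made by Holroyd [8]. We know of no earlier result of this kind at a nontrivial critical density.

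We borrow merging rectangles from [7] and the variational description of their growth from [8,9]. Three new difficulties arise. First, the cost of growth is not explicit, and we must prove that it is convex in order to identify the optimal void. Second, a void grows in a medium that is itself full of holes, so the paths that stop it need support. Third, the paths that stop adjacent sides must cross, so their absence does not give independent events.

Section 2 states the result. Section 3 proves the estimates on site DP that we need, and Section 4 proves the two bounds on $L_c$. The final section treats the dynamics and lists what remains open.

## 2 The spiral model and its crossover length

Each site of $\mathbb Z^2$ is occupied independently with probability $p$. As in [4], consider the four couples
$$NE=\{e_2,e_1+e_2\},\quad NW=\{-e_1,-e_1+e_2\},\quad SW=-NE,\quad SE=-NW.$$
A set $F$ *blocks* a site $x$ if it meets both $x+NE$ and $x+SW$, or both $x+NW$ and $x+SE$. It is *blocked* if it blocks each of its own sites. Repeatedly emptying unblocked sites leaves the largest blocked set of occupied sites, which we call the *frozen set*.

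Let $R(L,p)$ be the probability that the frozen set of the $L\times L$ torus is empty, and put
$$L_c(p)=\sup\{L:R(L,p)<1/2\}.$$
In the stochastic dynamics on $\mathbb Z^2$, each site that is not blocked by the occupied sites is resampled at rate one. The relaxation time $\tau(p)$ is the inverse spectral gap.

We draw all figures in the coordinates $u=2x_1-x_2$, $v=x_1+2x_2$. The NE steps become $(-1,2),(1,3)$ and the NW steps become $(-2,-1),(-3,1)$. We call the corresponding paths *vertical* and *horizontal*. The quarter turn is a symmetry of the model that exchanges them.

In the coordinates $(z,t)=(u,x_2)$, vertical paths are exactly the paths of the DP lattice $\{z+t\text{ even}\}$, with steps $(\pm1,1)$. We call $z$ the column and $t$ the row, and note that
$$v=(u+5t)/2.\tag{1}$$

For even $m$, let $q(m,n)$ be the probability that a rectangle of $m$ columns and $n$ rows contains no occupied path from its first row to its last. By reflection, this does not depend on the position of the rectangle. Since $q(m+m',n)\le q(m,n)q(m',n)$, we may define
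$$g(n)=g_p(n)=\lim_{m\to\infty}\frac{-\log q(m,n)}m=\sup_m\frac{-\log q(m,n)}m,\qquad \lambda=\frac52\sum_{n\ge1}g(n).\tag{2}$$
The parallel and transverse correlation lengths, written $\xi$ and $w$, are defined by a finite-size criterion in Section 3.3.

**Theorem.** *As $p\nearrow p_c$ the following hold.*

1. *$\log L_c\sim\lambda$. More precisely, for each $\varepsilon>0$, $R(L,p)\to0$ uniformly for $\xi^2\le L\le e^{(1-\varepsilon)\lambda}$, and $R(L,p)\to1$ uniformly for $L\ge e^{(1+\varepsilon)\lambda}$.*
2. *There are constants $c,C,\kappa>0$ such that $c\,\xi/w\le\lambda\le C\,\xi/w$ and $\lambda\ge c(p_c-p)^{-\kappa}$.*
3. *$\tau\ge L_c^{2-o(1)}$.*

Throughout, $1/2\le p<p_c$, and $c,C$ denote positive absolute constants that may change from line to line.

## 3 Directed percolation below the critical density

We use four standard facts.

- Two paths that exchange their left-right order share a site.
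- Increasing events are positively correlated, and so are decreasing events (Harris). In particular, if a union of $k$ increasing events fails with probability $\eta$, one of them fails with probability at most $\eta^{1/k}$.
- For $p<p_c$, the probability that a given site starts an occupied path with $n$ sites decays exponentially in $n$ [10].
- If any $m$ given sites of the DP lattice are all bad with probability at most $\varepsilon^m$, and $\varepsilon$ is small enough, then an infinite path of good sites exists with positive probability. This is the contour argument of [11, §10].

### 3.1 Width of directed paths

Let $r_t$ be the rightmost column reached in row $t$ by occupied paths that start in row $0$ at $z\le0$. Put
$$M_n=\max(0,r_0+1,\dots,r_{n-1}+1),\qquad \bar M_n=\mathbb EM_n,\qquad w_n=2\lceil\bar M_n\rceil.$$
Since $1/2\le\bar M_n\le n$, we have $2\bar M_n\le w_n\le4\bar M_n$. Restarting in row $n$ from all sites with $z\le r_{n-1}+1$ gives
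$$M_{n+k}\le\max(M_n,\ r_{n-1}+1+M'_k),\tag{3}$$
where $M'_k$ is a copy of $M_k$ independent of the first $n$ rows. Thus $\bar M_n$ is subadditive.

Restarting instead when $r_t+1$ first equals $a$ gives $\mathbb P(M_n\ge a+b)\le\mathbb P(M_n\ge a)\mathbb P(M_n\ge b)$ for positive integers $a,b$. Markov's inequality then yields
$$\mathbb P(M_n\ge kw_n)\le2^{-k}.\tag{4}$$
Hence $\mathbb EM_n^2\le C\bar M_n^2$, and the Paley–Zygmund inequality gives
$$\mathbb P(M_n\ge\bar M_n/2)\ge c.\tag{5}$$

### 3.2 Extinction of windows

A *window* of even width $m$ consists of the sites of one row in $m$ consecutive columns. It *survives* $n$ rows if an occupied path with $n$ sites starts in it, and otherwise it *dies*. Let $s_n$ be the probability that a window of width $w_n$ survives $n$ rows. We claim that
$$s_n\le1-c\qquad\text{for all }n.\tag{6}$$
This is a box-crossing estimate of the type proved for bonds in [6], and step (a) below adapts the reflection argument of that paper.

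Suppose that $\eta=1-s_n$ is small. We will construct an infinite occupied path, contradicting $p<p_c$. Since $\eta\ge(1-p_c)^{w_n}$, both $w_n$ and $n$ are large. Fix a large integer $N$ and set
$$H=2\lfloor n/(4N)\rfloor,\qquad y=2\lfloor\bar M_H/32\rfloor.$$
Here $o(1)$ refers to $\eta\to0$ at fixed $N$. We have $w_H\le Cy$ and, by subadditivity, $w_n\le CNy$. By Harris' inequality, a window of width $y$ survives $n$ rows with probability $1-o(1)$.

*(a) Crosses.* By (5), with probability at least $c$ an occupied path from $z\le0$ in row $0$ reaches column $7y$ within $H$ rows. Condition on $\gamma$, the rightmost of the paths that arrive first. This reveals only sites on or under the tent formed by $\gamma$ and its mirror image about column $7y$.

Suppose that $\gamma$ ends before row $H-1$. An occupied path from row $0$ to $[6y,8y]$ in row $H-1$, followed backwards, first hits the tent or row $0$ either on the left or on the right. The existence of such a final portion on the left, and of one on the right, are events on the sites outside the tent. They are mirror images, and their union has probability $1-o(1)$. So the left one has conditional probability at least $1/3$.

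It follows that, with probability at least $c$, an occupied path joins $z\le0$ in row $0$ to $z\ge6y$ in row $H-1$. By (4), we may also confine it to $|z|\le Cy$.

After translation and reflection, Harris' inequality shows that a layer of $H$ rows contains a *cross* with probability at least $c$. By this we mean two occupied paths traversing the layer within $|z|\le Cy$, one from $z\le-3y$ to $z\ge3y$ and one from $z\ge3y$ to $z\le-3y$. Call one of their common sites the centre.

A traversing occupied path that starts in $[-3y,3y]$ meets the cross no later than the first common site, so it leads to the centre. In the same way, the centre leads to the endpoint of any traversing occupied path that ends in $[-3y,3y]$.

*(b) Links.* Fix two rows $t\le t'$ among $2NH$ consecutive rows. We show that, with probability $1-o(1)$, an occupied path traverses all these rows within $|z|\le Cw_n$ and lies in $[-2y,2y]$ in rows $t$ and $t'$.

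By (4), with probability at least $1/2$ no path from the window $[0,w_n)$ leaves $[-2w_n,3w_n]$ in these rows. Harris' inequality therefore gives a traversing path in this strip with probability at least $1-2\eta$. Classify such paths by the intervals $[jy,(j+1)y)$ that they visit in rows $t$ and $t'$. There are $O(N^2)$ classes, so one class is realized with probability $1-o(1)$.

After translation, its intervals are $[0,y)$ and $[jy,(j+1)y)$. If $|j|\le1$ we are done. Otherwise use also the image of this class under $z\mapsto(j+1)y-z$. The two paths exchange order between $t$ and $t'$. Following the first until they meet, and then the second, gives the required path.

*(c) Renormalization.* Group the layers into slabs of $N$ layers. For $a+k$ even, call $(a,k)$ good if both of the following hold:

- some layer of slab $k$ contains a cross translated by $ay$;
- for every layer of slab $k$ and every layer of slab $k+1$, there is a link translated by $ay$, with $t$ the last row of the former layer and $t'$ the first row of the latter.

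If $(a,k)$ and $(a\pm1,k+1)$ are good, the centre of the first cross leads to the centre of the second.

The first condition has bounded range of dependence and fails with probability at most $(1-c)^N$. The second has range $O(N)$ and fails with probability $o(1)$. Given $\varepsilon>0$, take $N$ large and then $\eta$ small. Then any $m$ sites all violate a specified one of the conditions with probability at most $\varepsilon^m$, so they are all bad with probability at most $2^m\varepsilon^{m/2}$. The contour argument gives an infinite path, and (6) follows.

### 3.3 Correlation lengths

Suppose that the window $(-2w_n,0]$ dies within $n$ rows and that no path from $z\le-2w_n$ reaches column $-w_n$ in these rows. By (4), (6) and Harris' inequality, this has probability at least $c$. It forces $M_n-r_{n-1}-1\ge w_n$. Now (3) reads
$$M_{2n}\le M_n+M'_n-\min(M'_n,\ M_n-r_{n-1}-1).$$
With (5), this gives $\bar M_{2n}\le(2-c)\bar M_n$. Hence, for an absolute constant $\kappa\in(0,1)$,
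$$w_n\le C(n/m)^{1-\kappa}w_m\qquad(n\ge m\ge1).\tag{7}$$

Fix $\varepsilon_0>0$ with $\sum_{j\in\mathbb Z}\min(\varepsilon_0,2^{2-|j|})\le1/2$, and define
$$\xi=\min\{n:s_n\le\varepsilon_0\},\qquad w=w_\xi.$$
Exponential decay makes $\xi$ finite.

Divide every row into windows of width $w$. By (4), an occupied path with $\xi$ sites from window $0$ ends one step from window $j$ with probability at most $\min(\varepsilon_0,2^{2-|j|})$. Summing over the windows visited every $\xi$ rows, we get
$$\mathbb P(\text{a window of width }w\text{ survives }k\xi\text{ rows})\le2^{-k}.\tag{8}$$

For $p'>p_c$, thinning an infinite path at density $p'$ shows that a site starts an occupied path with $n$ sites with probability at least $c(p')(p/p')^n$. Comparison with (8) gives
$$\xi\ge\frac{\log2}{\log(p_c/p)}\ge\frac c{p_c-p}.$$
Finally, for $n<\xi$ we have $s_n>\varepsilon_0$. By (4), there is an absolute integer $A_0\ge5$ such that
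$$q(A_0w_n,n)\le1-\varepsilon_0/2\qquad(n<\xi).\tag{9}$$

### 3.4 The rate $g$ and its convexity

By (4), (6) and Harris' inequality, with probability at least $c$ no occupied path traversing $n$ given rows visits a given column. Cutting a rectangle of width $jm$ into $j$ pieces therefore gives $q(jm,n)\ge(c\,q(m,n))^j$. Together with (2), this yields
$$e^{-mg(n)}\le q(m,n)\le Ce^{-mg(n)}.\tag{10}$$

Requiring a row of windows to die, and using (6)–(8), bounds $g$ from above. Inequality (9) bounds it from below. We obtain
$$wg(n)\le C(\xi/n)^{1-\kappa}\ \ (n\le\xi),\qquad wg(n)\le C2^{-n/\xi}\ \ (n\ge\xi),\qquad wg(n)\ge c\ \ (n<\xi).\tag{11}$$
Summing over $n$, and using $\xi/w\ge c\xi^\kappa$, proves part 2 of the Theorem. In particular $w=o(\xi)$ and $\log\xi=o(\lambda)$.

A crossing of $\xi-1$ rows traverses $\lfloor(\xi-1)/n\rfloor$ independent layers of $n$ rows. So (9) also implies, for every integer $A\ge A_0$,
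$$q(Aw,n)\le Cn/\xi.\tag{12}$$

The property that makes the constant in the Theorem computable is
$$q(m,n-1)\,q(m,n+1)\le q(m,n)^2\qquad(n\ge2).\tag{13}$$
It shows that the nonincreasing function $g$ is convex.

To prove it, take a rectangle with rows $1,\dots,n+1$ and condition on the absence of a crossing. Let $\mathcal S$ be the set of sites reached by occupied paths from the first row, and $\mathcal T$ the set of sites from which the last row is reached. Increasing functions of $\mathcal S$ and of $\mathcal T$ are then negatively correlated. This is an inequality of van den Berg, Häggström and Kahn [12], and we recall their argument in the site setting.

Given $\mathcal S$, one samples $\mathcal T$ from a fresh configuration after deleting the first row, $\mathcal S$ and the successors of $\mathcal S$. The result increases with the fresh configuration and decreases with $\mathcal S$. The same holds with the roles exchanged. Alternating the two updates gives a finite Markov chain. It converges to the conditional law, because every sweep reaches $(\emptyset,\emptyset)$ with positive probability. At every time, $\mathcal S$ increases with the variables used in its own updates and decreases with the others, and $\mathcal T$ does the opposite. Harris' inequality gives the negative correlation.

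Apply this to the events that $\mathcal S$ misses row $n$ and that $\mathcal T$ misses row $2$. Each has conditional probability $q(m,n)/q(m,n+1)$. Both occur when rows $2,\dots,n$ are not crossed, which has conditional probability $q(m,n-1)/q(m,n+1)$. This proves (13).

As a consequence, a small change of length has little effect:
$$q(Aw,n+d)-q(Aw,n)\le CA(d/\xi)^{1/3}\qquad(n\ge1,\ 1\le d\le\xi).\tag{14}$$
Indeed, put $n_0=\lceil(d\xi^2)^{1/3}\rceil$. If $n\le2n_0$, use (12). If $n>2n_0$, concavity of $\log q$ bounds the difference by $(d/n_0)\,|\log q(Aw,n_0)|$. By (10) and (11), this is at most $CAd\xi/n_0^2$.

## 4 Critical behavior

### 4.1 T-junctions

Join each site to its eight neighbours by straight edges. Two distinct edges can meet away from a site only if they are the diagonals of one unit square. Inspecting that square gives the T-junction rule of [3]:

**(T)** *If the edge from $x$ to $x'$ crosses another edge away from a site, then an endpoint of the other edge belongs to the same couple of $x$ as $x'$.*

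We use (T) to build blocked networks. Let $B=Aw$ with $A\ge A_0$, and tile the $(u,v)$ plane by square *cells* of side $\ell\gg B$. The periods of the torus are $(2L,L)$ and $(-L,2L)$, so the tiling passes to the torus when $L/\ell$ is an integer.

A *bar* is a vertical or horizontal run of at least three cells. In a vertical bar, place $J=\lfloor\ell/B\rfloor-5$ disjoint *lanes*, at distance at least $2B$ from its long sides. A lane is a DP rectangle of $B$ columns, with as many rows as fit strictly inside the bar. By (1), its end rows lie within $B$ of the short sides. Horizontal lanes are defined by rotation. A bar is *crossed* if one of its lanes is crossed by an occupied path.

A rectangle of cells has four *side bars*: its outermost lines of cells, each prolonged by one cell at both ends. It is *framed* if all its side bars are crossed. For a single cell, these are the two three-cell bars centred on it.

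**(N)** *If the torus is partitioned into framed rectangles of sides less than $L/10$, then each side bar contains a frozen path that traverses all its cells other than the two end cells.*

To see this, choose a crossing path in each side bar. The top end cell of a vertical side bar lies in the bottom line of another rectangle. It is therefore a non-end cell of a horizontal side bar. The two chosen paths intersect in this cell, at distance at least $2B$ from its boundary. Cut the vertical path there, and treat all other ends in the same way.

Each path is cut only in its own end cells, so the path on which it ends is retained near the junction. If the junction is a site, that site is blocked along the other path. Otherwise, (T) supplies the missing neighbour of the last retained site. The union of the retained paths is thus blocked, which proves (N).

### 4.2 Occurrence of blocked clusters for $\log L\le(1-\varepsilon)\lambda$

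Call the origin *caged* if it is surrounded by a closed curve of diameter at most $\xi^{3/2}$ that runs along edges between frozen sites. We prove that, for each $\varepsilon>0$, all $p$ close enough to $p_c$ and all $L\ge\xi^2$,
$$\mathbb P(\text{the origin is not caged})\le L^2e^{-(2-\varepsilon)\lambda}.\tag{15}$$
The left side is at least $R(L,p)$, so this gives the first limit in part 1.

*Choice of scales.* Put $G_p(x)=w\,g(\lceil x\xi\rceil)$. By (11) and Helly's theorem, every sequence $p\nearrow p_c$ has a subsequence along which $G_p$ converges. It suffices to prove (15) along such a subsequence. By (13), the limit $G$ is convex and nonincreasing, so the convergence is uniform away from $0$. By (11) and dominated convergence,
$$\lambda\sim\frac52\,\frac\xi w\int_0^\infty G,\qquad 0<\int_0^\infty G<\infty.$$

Fix a small $\theta>0$. Obtain $G_0$ from $G$ by replacing its graph on $[0,\theta]$ with a tangent line at $\theta$, and set
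$$\Gamma=\big((1-2\theta)G_0-\theta\big)^+.$$
This function is convex, nonincreasing, Lipschitz and compactly supported, and $\int\Gamma\to\int G$ as $\theta\to0$. Choose $K_0$ with $\Gamma(K_0)>0$ and $\int_{K_0}^\infty\Gamma\le\theta$. Then choose $K$ with $(K-K_0)\Gamma(K_0)\ge2\int\Gamma$.

Next we take $A$ large, then $\delta$ small, and finally $p$ close to $p_c$. The cell side is $\ell=L/\lceil2L/(5\delta\xi)\rceil$. We measure rectangles in units of $5\xi/2$, so a cell has side $h=2\ell/(5\xi)\to\delta$.

*The rectangle process.* Write $\mathcal R^+$ and $\mathcal R^\circ$ for a rectangle $\mathcal R$ with one layer of cells added or removed. Start from the $5\times5$ square of cells centred on the cell of the origin. Repeatedly perform the first available operation in this list.

1. **Merge.** If $\mathcal R_1^+$ and $\mathcal R_2^+$ share a cell, replace $\mathcal R_1,\mathcal R_2$ by the smallest rectangle containing both. It inherits the bars recorded for each.
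2. **Grow.** If a side bar of $\mathcal R$ is not crossed, record it and move that side outwards by one cell.
3. **Seed.** If a cell outside all rectangles is not framed, add the $5\times5$ square centred on it. Record an uncrossed three-cell bar of that cell.

Stop if a side reaches length $K$. If the process ends before this, its rectangles and the remaining cells form a partition into framed rectangles. By (N), the frame of the rectangle containing the initial square cages the origin. It therefore remains to bound the probability of reaching length $K$.

*Weight of a large rectangle.* Give each seed bar the weight $12h\Gamma(0)$. Give a growth bar along a side of length $x$ the weight $h\Gamma(x)$. As in the variational problem of [8,9], define a symmetric function by
$$\Psi(a,b)=2\int_0^a\Gamma+(b-a)\Gamma(a)\qquad(a\le b).$$
For $a<b$ we have $\partial_b\Psi=\Gamma(a)$. Convexity gives $\partial_a\Psi=\Gamma(a)+(b-a)\Gamma'(a)\le\Gamma(b)$ almost everywhere. Hence the increment of $\Psi$ along any increasing polygonal path is at most its cost
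$$\int\Gamma(b)\,da+\Gamma(a)\,db.$$
The path from the origin that follows the diagonal and then runs parallel to an axis has cost exactly $\Psi$.

In a merge, the new dimensions satisfy $\max(a_1,a_2)\le a\le a_1+a_2+h$, and likewise for $b$. Translate the optimal path for $(a_2,b_2)$ by $(a_1,b_1)$, and cap its coordinates at $a$ and $b$. This does not decrease its coordinates or increase its increments, so its cost does not increase. It ends within $h$ of $(a,b)$ in each coordinate. Therefore
$$\Psi(a,b)\le\Psi(a_1,b_1)+\Psi(a_2,b_2)+2h\Gamma(0).$$

Also, a growth step raises $\Psi$ by at most the weight of its bar, and $\Psi(5h,5h)\le10h\Gamma(0)$. Credit the initial square with the weight of a seed. By induction, every rectangle then has weight at least $\Psi+2h\Gamma(0)$.

If one side has length at least $K$, then $\Psi\ge2\int\Gamma-2\theta$, by considering separately whether the shorter side exceeds $K_0$. Removing the initial credit, we find for small $\delta$ that the bars recorded for this rectangle have total weight
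$$W\ge2\int\Gamma-3\theta.\tag{16}$$

*Disjointness.* The *middle* of a growth bar is obtained by deleting two cells at each end. The middle of a lane consists of its rows that lie strictly inside the middle of its bar.

By induction, the middles and seed bars recorded for $\mathcal R$ lie in $\mathcal R^\circ$. Its vertical growth bars lie in $\mathcal R^+$, in vertical lines of cells that meet $\mathcal R^\circ$, and similarly for horizontal ones.

New bars are recorded only when the sets $\mathcal R^+$ are disjoint. A new middle lies in the outer layer of its rectangle, and a new seed bar can meet only outer layers. A new growth bar lies in $\mathcal R^+$, along an outermost line of $\mathcal R$. Consequently, each of the following three families consists of disjoint regions:

- all middles together with all seed bars;
- the vertical growth bars;
- the horizontal growth bars.

*Probability of a record.* Fix a possible record of a large rectangle, and discard its bars of weight zero. By (1), a growth lane along a side of length $x$ has $n$ rows, of which $n'\le x\xi$ form its middle, and $n-n'\le5\delta\xi$.

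An uncrossed growth lane falls into one of two cases. Either its middle is uncrossed, which has probability $q(B,n')$, or its middle is crossed and the lane is not. By (14), the second case has probability at most $CA\delta^{1/3}$. By (12), a seed lane is uncrossed with probability at most $C\delta$.

Sum over the choice of case for every growth lane. In each term, group the events into three families: uncrossed middles and seed lanes, vertical lanes in the second case, and horizontal lanes in the second case. The events within each family are independent. Hölder's inequality with weights $1-2\theta,\theta,\theta$ therefore bounds the probability that all recorded bars are uncrossed by
$$\prod_{\text{growth lanes}}\Big(q(B,n')^{1-2\theta}+(CA\delta^{1/3})^\theta\Big)\prod_{\text{seed lanes}}(C\delta)^{1-2\theta}.\tag{17}$$

For the retained bars, $(1-2\theta)G_p(x)\ge\Gamma(x)+\theta/2$ when $p$ is close to $p_c$. If $A$ is large in terms of $\theta$, then (10) gives
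$$q(B,n')^{1-2\theta}\le Ce^{-A\Gamma(x)-A\theta/2}\le\tfrac12e^{-A\Gamma(x)}.$$
Choose $\delta$ so small that
$$(CA\delta^{1/3})^\theta\le\tfrac12e^{-A\Gamma(0)},\qquad(C\delta)^{1-2\theta}\le e^{-12A\Gamma(0)}.$$
Then (17) is at most $\exp(-JAW/h)$, and $JA/h\sim\frac52\,\xi/w$.

The first large rectangle has sides at most $2K+h$, so it contains a bounded number of cells. There are thus at most $C(\delta,K)L^2$ possible records. By (16), the probability of reaching length $K$ is at most
$$C(\delta,K)\,L^2\exp\Big(-(1+o(1))\,\frac52\,\frac\xi w\Big(2\int\Gamma-3\theta\Big)\Big).$$
For $\theta$ small in terms of $\varepsilon$, this proves (15).

### 4.3 Absence of blocked clusters for $\log L\ge(1+\varepsilon)\lambda$

As in [3,4], we expand a void. To keep the constant, each side must be charged only for excluding paths of almost its full length, and the corners must be filled at no further cost.

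Let $F$ be a blocked set of occupied sites, and call a region *void* if it misses $F$. Fix $\Delta\ge10$. Assume for now that occupied paths in the region under study are *$\Delta$-thin*: $u$ varies by at most $\Delta$ along vertical paths, and $v$ varies by at most $\Delta$ along horizontal ones.

**(E)** *Suppose that $[u_0-3,u_0]\times[v_1,v_2]$ is void. Let $s>0$ and $I=[v_1+s/2+\Delta,\ v_2-s/2-\Delta]$. If $x\in F$ satisfies $u_0<u(x)\le u_0+s$ and $v(x)\in I$, then $F$ contains a vertical path in $u_0<u\le u(x)+\Delta$ whose heights span $I$.*

To prove this, let $t_1,\dots,t_2$ be the rows whose part in $u_0-3\le u\le u_0$ lies in the void rectangle. At $u=u_0$, row $t_1$ has height less than $v_1+4$ and row $t_2$ has height greater than $v_2-5/2$. By (1), the row $t_x$ of $x$ satisfies $t_x\ge t_1$ and
$$t_2-t_x>(u(x)-u_0)/3.\tag{18}$$

Let $\phi(t)$ be the least $u>u_0$ of a site of $F$ in row $t$, or $\infty$ if there is none. Steps change $u$ by at most $3$, so none jumps over the void strip. For $t_1\le t<t_2$ with $\phi(t)<\infty$, the minimizing site is blocked either vertically or horizontally.

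- In the first case, $\phi(t+1)\le\phi(t)+1$. If $t>t_1$, also $\phi(t-1)\le\phi(t)+1$.
- In the second case, its NW neighbour in the same row is absent by minimality. The other NW neighbour is then in $F$, so $\phi(t+1)\le\phi(t)-3$.

Say that $\phi$ *drops* at $t$ if $\phi(t+1)<\phi(t)-1$. A drop excludes the first case in the next row. Hence $\phi$ decreases by at least $3$ at every step from the first drop to $t_2$.

Let $t^*$ be the first drop, or $t_2$ if there is none. Since $\phi(t_2)>u_0$, inequality (18) gives $t^*>t_x$. Up to row $t^*$, the function $\phi$ is thus finite, and by parity its increments are $\pm1$. The minimizing sites form a vertical path, and thinness keeps it in $u\le u(x)+\Delta$.

By (1), this path starts below height $v_1+4+(s+\Delta)/2\le\min I$. Put $\sigma=\phi(t^*)-u_0\le s+\Delta$. Then $t_2-t^*\le\sigma/3$, so the path ends at height at least
$$v_2-\tfrac52-\tfrac56\sigma+\tfrac12\sigma\ge\max I.$$
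This proves (E). Its rotated versions hold as well.

*Moving one side.* Suppose that $[u_1,u_2]\times[v_1,v_2]$ is void, with sides at least $100\Delta$. Suppose also that no occupied vertical path in $u_2<u\le u_2+17\Delta$ spans the heights $[v_1+9\Delta,v_2-9\Delta]$. By (E) with $s=16\Delta$, the rectangle
$$[u_1,u_2+16\Delta]\times[v_1+9\Delta,v_2-9\Delta]$$
is void.

Apply (E) to its top side with $s=8\Delta$. A site of $F$ in $[u_2,u_2+11\Delta]\times(v_2-9\Delta,v_2-\Delta]$ would give a horizontal path of $F$ through the original void, which is impossible. The bottom corner is treated in the same way. Hence
$$[u_1,u_2+11\Delta]\times[v_1+\Delta,v_2-\Delta]$$
is void.

*Expanding squares.* Write $Q_a=[-a,a]^2$. Moving the two vertical sides and then the two horizontal sides expands a void $Q_a$ to $Q_{a+10\Delta}$. By iteration, for $100\Delta\le a\le a'\le2a$, a void $Q_a$ expands to $Q_{a'}$ under the following conditions:

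(i) occupied paths in $Q_{3a}$ are $\Delta$-thin;

(ii) no occupied vertical path in $a-\Delta\le u\le a'+17\Delta$ spans the heights $[-a+9\Delta,a-9\Delta]$, and the same holds for the three rotations of this strip.

Fix a small $\eta>0$ and a large $a_0=a_0(\eta)$. Use this step with $a=a_k=(1+\eta)^ka_0$, $a'=a_{k+1}$ and $\Delta=a_k^{1-\kappa/2}$.

By (4) and (7), condition (i) fails at step $k$ with probability at most $Ca_k^2\exp(-ca_k^{\kappa/2})$. So it holds at all steps with probability at least $1/2$.

By (1), each path excluded in (ii) crosses a fixed DP rectangle with at most $(1+\eta)\eta a_k$ columns and at least $\frac45(1-\eta)a_k$ rows. By (10), the sum of the negative logarithms of the probabilities in (ii) is at most
$$\sum_k4(1+\eta)\eta a_k\,g\big(\lceil\tfrac45(1-\eta)a_k\rceil\big)\le4(1+\eta)^2\int_0^\infty g\big(\lceil\tfrac45(1-\eta)a\rceil\big)\,da=\frac{(1+\eta)^2}{1-\eta}\,2\lambda.$$

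Require also that $Q_{a_0}$ be initially empty. All these events are decreasing. Take $\eta$ small in terms of $\varepsilon$, and then $p$ close to $p_c$. Harris' inequality shows that they hold together with probability at least
$$e^{-(2+\varepsilon)\lambda}.\tag{19}$$

*Emptying the torus.* Let $L\ge e^{(1+\varepsilon)\lambda}$, and lift the configuration periodically to $\mathbb Z^2$. Put $D=\xi\lceil\log^2L\rceil$, so that $D=L^{o(1)}$. By (8), with probability tending to one no occupied path has $D$ sites. Conditions (i) and (ii) then hold everywhere with $\Delta=D$. On this event, a single void translate of $Q_{100D}$ forces the frozen set to be empty.

The events above that are needed to make $Q_{100D}$ void depend only on $Q_{600D}$. The torus contains $L^{2-o(1)}$ disjoint lattice translates of this square. By (19) and independence, at least one succeeds with probability tending to one. Thus $R(L,p)\to1$, which completes part 1.

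## 5 Discussion

We first turn to the dynamics. In [3] the relaxation time is bounded below by the crossover length. The estimate (15) gives its square, which is the inverse density of critical voids.

The time $\tau$ is the best constant in
$$\operatorname{Var}f\le\tau\sum_x\mathbb E\big[\mathbf 1_{\{x\text{ is not blocked}\}}\operatorname{Var}_xf\big],$$
where $\operatorname{Var}_x$ is the variance in the state of $x$. Put $L=\xi^2$, and let $\Lambda$ be a lattice box of side $\lfloor L/2\rfloor$ centred at the origin. Let $F$ be its frozen set when all sites outside $\Lambda$ are kept occupied, and take $f=\mathbf 1_{\{0\in F\}}$.

If $\Lambda$ is embedded in the torus of side $L$, then $F$ contains every frozen site of the torus that lies in $\Lambda$. So (15) also holds for $F$. By translation invariance on the torus, $\mathbb P(f=1)\ge1/(2L^2)$. Since $\mathbb P(f=0)\ge1-p$, we get $\operatorname{Var}f\ge c/L^2$.

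An allowed flip at a site whose neighbours all lie in $\Lambda$ does not change $F$. For any of the $O(L)$ other sites $x\in\Lambda$, let $F\subset F'$ be the frozen sets with $x$ empty and with $x$ occupied. Suppose that $F$ cages the origin, and let $\Omega$ be the component of the origin inside the cage.

An edge leaving $\Omega$ either ends at a site of $F$ or crosses an edge between two sites of $F$. By (T), the set $F\cup(F'\cap\Omega)$ is blocked. It does not contain $x$, so it equals $F$, and the flip does not change $f$.

The sum over $x$ is therefore at most $CL^3e^{-(2-\varepsilon)\lambda}$. Hence $\tau\ge c\,\xi^{-10}e^{(2-\varepsilon)\lambda}$. Since $\log\xi=o(\lambda)$, this proves part 3.

For the two-dimensional Fredrickson–Andersen two-spin facilitated model, the inverse density of critical droplets is the true time scale [13]. We expect $\log\tau\sim2\lambda$ for SM as well, but we have proved only the lower bound.

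The Theorem does not require the DP critical exponents to exist, and it does not prove that they do. If $\xi$ and $w$ diverge with exponents $\nu_\parallel$ and $\nu_\perp$, then $\log L_c$ diverges with exponent $\nu_\parallel-\nu_\perp$. With the numerical values quoted in [3], this is about $0.64$.

The extension to other jamming percolation models remains open. The geometry of SM enters through (T), which makes every crossing a support, and (E), which makes the side of a void a single directed path. The Knight model has further blocked structures [14], so its analogue of $g$ would have to account for composite barriers.
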